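\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\cx}{cx}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\modd}{mod}
\DeclareMathOperator{\SL}{SL}
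\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\Top}{Top}
\newcommand{\sHom}{\underline{\Hom}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}
\newtheorem*{Definition}{Definition}
\newtheorem*{Example}{Example}

\begin{document}

\title[Auslander-Reiten Components of Frobenius Kernels]{Irreducible Morphisms, Periodicity and Auslander-Reiten Components of Frobenius Kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} Let $G$ be a smooth algebraic group of characteristic $p>0$, and suppose that $G$ is reductive or that $p$ is odd. We show that every stable Auslander-Reiten component of a wild block of a Frobenius kernel $G_r$ has tree class $A_\infty$, and that $G_r$ has no components of type $\ZZ[A_\infty^\infty]$ or $\ZZ[D_\infty]$. For reductive $G$, the components of the category of $G_rT$-modules are of type $\ZZ[A_\infty]$, except for components of type $\ZZ[A_\infty^\infty]$ that contain simple modules of tame blocks. In particular, the tree class $D_\infty$ does not occur, which settles a question left open by Farnsteiner. \end{abstract}

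\maketitle
\setcounter{section}{-1}

\section{Introduction}
Let $k$ be an algebraically closed field of characteristic $p>0$. Webb \cite{We} restricted the tree classes of the stable Auslander-Reiten components of a finite group to Dynkin and Euclidean diagrams, and Erdmann \cite{Er1} proved that only $A_\infty$ occurs in blocks of wild representation type. The subject of this paper is the analogue of Erdmann's Theorem for the Frobenius kernels $G_r$ of a smooth connected algebraic $k$-group $G$, and for the category $\modd G_rT$ defined by a maximal torus $T\subseteq G$.

In \cite{Fa2}, Farnsteiner computed powers of the Heller operator on $G_rT$-modules of complexity $1$. He went on to prove that, for reductive $G$ and $p\ge 3$, each stable component of $\modd G_rT$ is isomorphic to $\ZZ[A_\infty]$, $\ZZ[A_\infty^\infty]$ or $\ZZ[D_\infty]$, see \cite[(8.2.3)]{Fa2}. Whether the last shape occurs is recorded there as an open problem, and the second shape is not excluded for wild blocks. We resolve both points, in every characteristic.

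\begin{thm*} Let $G$ be reductive, $\Theta$ be a component of the stable Auslander-Reiten quiver of $\modd G_rT$. Then exactly one of the following statements holds:

{\rm (1)} \ $\Theta\cong\ZZ[A_\infty]$.

{\rm (2)} \ $\Theta\cong\ZZ[A_\infty^\infty]$, and $\Theta$ contains a simple module whose restriction belongs to a tame block of $G_r$.

\noindent The second case requires the root system of $G$ to have a component of type $A_1$. \end{thm*}

\noindent
This follows from a result on ungraded modules, which for odd $p$ needs no hypothesis on $G$.

\begin{thm*} Suppose that $G$ is reductive or that $p\ge 3$. Let $\cB\subseteq kG_r$ be a block of infinite representation type, $\Theta$ be a component of its stable Auslander-Reiten quiver. Then one of the following statements holds:

{\rm (1)} \ $\Theta\cong\ZZ[A_\infty]$, or $\Theta\cong\ZZ[A_\infty]/\langle\tau^n\rangle$ for some $n\ge 1$.

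{\rm (2)} \ $\Theta\cong\ZZ[\tilde{A}_{12}]$, the group $G$ is reductive, and $\cB$ is tame.

\noindent In particular, all components of wild blocks have tree class $A_\infty$. \end{thm*}

\noindent
The tree class $A_\infty$ was previously established for particular classes of components. These include components of complexity $\ge 3$ \cite[(2.2)]{Fa1} and, for reductive $G$, those containing a baby Verma module or a simple module of a wild block \cite{FR}. Analogues of Erdmann's Theorem are known for local restricted enveloping algebras \cite{Er2}, for quantum complete intersections \cite{BE}, and for gradable modules over Borel subalgebras and their quantum versions \cite{Ku2}.

Our starting point is Erdmann's idea \cite{Er1,Er2} of comparing the kernel $K$ of an irreducible morphism with periodic modules. We combine it with the analysis of Heller shifts of irreducible morphisms due to Green and Zacharia \cite{GZ}. After the preparations of Section \ref{S:VC}, we show in Section \ref{S:RM} that a component of type $\ZZ[A_\infty^\infty]$ or $\ZZ[D_\infty]$ produces a periodic module $K$ whose thick subcategory consists of finitely many tubes. Section \ref{S:JF} studies the one-parameter subgroup supporting $K$. For odd $p$ it acts non-trivially on some simple module, and its $G$-orbit is at most a curve, up to scalars. Moving $K$ along this curve forces a baby Verma module into one of the tubes. Section \ref{S:RG} shows that the block is then tame, and Section \ref{S:AR} contains the proofs of the two theorems. Non-reductive groups of characteristic $2$ are not covered by our results; they are discussed at the end of the paper.

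\medskip
Modules are finite-dimensional unless stated otherwise. Given an infinitesimal group $\cG$ with algebra of measures $k\cG$, we write $\Omega$ for the Heller operator, $\nu$ for the Nakayama functor and $\tau=\Omega^2\nu$ for the Auslander-Reiten translation. The functor $\nu$ has finite order and is given by tensoring with a one-dimensional module. Objects of the stable category, such as $\Omega^nX$, are represented by modules without projective summands. We put
\[ h(X,Y):=\dim_k\sHom_\cG(X,Y) \ \ \ \text{and} \ \ \ \bS:=\Omega\nu,\]
and let $\thick(X)$ be the thick subcategory of the stable category generated by $X$. The Auslander-Reiten formula provides natural perfect pairings
\[ \langle\, ,\,\rangle : \sHom_\cG(Y,\bS X)\times\sHom_\cG(X,Y)\lra k.\]
Stable Auslander-Reiten quivers are denoted $\Gamma_s(\cG)$, $\Gamma_s(\cB)$ and $\Gamma_s(G_rT)$. Our general references are \cite{ARS} and \cite{Ja}. Results of \cite{Fa2} and \cite{FR} are numbered as in their arXiv versions.

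\section{Varieties and Components}\label{S:VC}
In this section $\cG$ is an infinitesimal group of height $\le r$. Let $V_r(\cG)$ be the cone of homomorphisms $\varphi:\GG_{a(r)}\lra\cG$, with vertex the trivial homomorphism $0$. For $\varphi\ne 0$ we call $[\varphi]:=k^\times\varphi\cup\{0\}$ a \emph{line}. Recall that $k\GG_{a(r)}=k[u_0,\ldots,u_{r-1}]$ is a truncated polynomial ring. Every $\varphi\neq 0$ defines a flat homomorphism
\[ \alpha_\varphi:\fA_p:=k[u]/(u^p)\lra k\cG \ \ ; \ \ u\mapsto\varphi(u_{r-1}).\]
The rank variety $V_r(\cG)_M$ of a $\cG$-module $M$ consists of $0$ and those $\varphi$ for which $\alpha_\varphi^\ast(M)$ is not projective. It is naturally homeomorphic to the cohomological support variety of $M$. We use the following facts, see \cite{FS,SFB1,SFB2} and \cite[(1.1)]{Fa1}.

\smallskip
(V1) \ $V_r(\cG)_M$ is a closed cone of dimension $\cx_\cG(M)=\cx_\cG(M^\ast)$. It is invariant under $\Omega$ and $\nu$, and constant on the components of $\Gamma_s(\cG)$.

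(V2) \ If $\cH\subseteq\cG$ is a subgroup, then $V_r(\cH)_M=V_r(\cH)\cap V_r(\cG)_M$. The variety of a module induced from $\cH$ is contained in $V_r(\cH)$.

(V3) \ If $V_r(\cG)_M\cap V_r(\cG)_N=\{0\}$, then $h(M,N)=0$.

(V4) \ An indecomposable module of complexity $1$ is periodic, and its variety is a line.

\smallskip
\noindent
In addition, if $V_r(\cG)_M\subseteq V_r(\cG)_N$, then $M$ belongs to the thick tensor ideal generated by $N$, see \cite{FP,BIKP}.

\begin{Lemma}\label{VC1} Let $\varphi\ne 0$ and $Y_\varphi:=k\cG\otimes_{\fA_p}k$, the module induced along $\alpha_\varphi$. Then the following statements hold:

{\rm (1)} \ $\Omega^2Y_\varphi\cong Y_\varphi$ in the stable category, and $h(Y_\varphi,M)\ne 0$ if and only if $\varphi\in V_r(\cG)_M$.

{\rm (2)} \ If $V_r(\cG)_M=[\varphi]$, then $M\in\thick(Y_\varphi)$. \end{Lemma}

\begin{proof} (1) Induction is exact, preserves projectives, and is left adjoint to $\alpha_\varphi^\ast$.

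(2) Put $\cU:=\im\varphi$ and $W:=k\cU\otimes_{\fA_p}k$. As $\cU$ is unipotent, the module $Y_\varphi\otimes_kX\cong k\cG\otimes_{k\cU}(W\otimes_kX)$ is filtered by copies of $Y_\varphi$ for every $\cG$-module $X$. Hence $\thick(Y_\varphi)$ is a tensor ideal. By (1) and (V3), the variety of $Y_\varphi$ contains $[\varphi]$. \end{proof}

A component of $\Gamma_s(\cG)$ that contains a periodic module is either finite or a tube $\ZZ[A_\infty]/\langle\tau^n\rangle$, see \cite{HPR}. Finite components belong to representation-finite blocks by Auslander's Theorem. Since all $\cG$-modules have finite complexity, the Main Theorem of Kerner and Zacharia \cite{KZ} applies to the remaining components: they are of the form $\ZZ[\Delta]$, where $\Delta$ is $A_\infty$, $A_\infty^\infty$, $D_\infty$ or a Euclidean quiver without oriented cycles. In the last case, which includes $\tilde{A}_n$ and the Kronecker quiver $\tilde{A}_{12}$, we call the component \emph{Euclidean}.

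We say that a function $d$ on a component \emph{satisfies the mesh relations} if $d(\tau E)+d(E)=d(E')$ for each of its almost split sequences $(0)\to\tau E\to E'\to E\to(0)$. Here $d(E')$ is the sum of the values of $d$ on the non-projective indecomposable summands of $E'$. For a non-projective indecomposable module $X$, the long exact sequence of $\sHom_\cG(X,-)$ gives
\begin{equation}\label{mesh} h(X,\tau E)+h(X,E)-h(X,E')=[X\cong E]+[X\cong\Omega E],\end{equation}
where a bracket has value $1$ or $0$ according as its statement is true or false. Recall also that $E'$ has a projective summand if and only if $E\cong\Omega^{-1}S$ for a simple module $S$.

Let $J_\varphi(M)\subseteq\{1,\ldots,p-1\}$ be the set of dimensions of the non-projective indecomposable summands of $\alpha_\varphi^\ast(M)$. We have $J_\varphi(\Omega M)=p-J_\varphi(M)$ and $J_\varphi(\nu M)=J_\varphi(M)$. The following two lemmas are known, cf.\ \cite{CFP,Fa3} and \cite[(2.4)]{We}.

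\begin{Lemma}\label{VC2} The set $J_\varphi(M)$ is constant on each non-periodic component. \end{Lemma}

\begin{proof} If $E$ has complexity $\ge 2$, then the map $k\cG\otimes_{\fA_p}\alpha_\varphi^\ast(E)\lra E$ is not split surjective, so it lifts to $E'$. Thus $\alpha_\varphi^\ast(E')\cong\alpha_\varphi^\ast(\tau E\oplus E)$, and $J_\varphi(X)\subseteq J_\varphi(E)$ for every arrow $X\to E$. The arrow $\tau E\to X$ yields the reverse inclusion. \end{proof}

\begin{Lemma}\label{VC3} Let $\Theta$ be a Euclidean component. Then the following statements hold:

{\rm (1)} \ Each function $\Theta\lra\NN_0$ satisfying the mesh relations is invariant under $\tau^m$ for some $m>0$.

{\rm (2)} \ $\Theta$ contains $\Omega^{-1}S$ for some simple module $S$, and its modules have complexity $2$. \end{Lemma}

\begin{proof} The values of such a function on consecutive slices are related by a Coxeter transformation $c$. Some power of $c$ has the form $c^m(v)=v+\partial(v)v_0$, where $\partial$ is linear and $v_0$ is a positive vector with $\partial(v_0)=0$, see \cite{DR}. Non-negativity of $c^{jm}(v)$ for all $j\in\ZZ$ forces $\partial(v)=0$, which proves (1). The function $\dim_k$ satisfies all but finitely many mesh relations, so it grows at most linearly along $\tau$-orbits. It is not bounded on them, by (V4). Hence the complexity is $2$, and by (1) some almost split sequence of $\Theta$ involves a projective module. \end{proof}

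\begin{Proposition}\label{VC4} Suppose that $p\ge 3$, and let $\cB\subseteq k\cG$ be a block. If there is $\varphi\ne 0$ such that $\im\varphi$ acts trivially on every simple $\cB$-module, then $\Gamma_s(\cB)$ has no Euclidean component. \end{Proposition}

\begin{proof} If $\Theta$ is Euclidean, so is $\Omega\Theta$. By Lemma \ref{VC3} there are simple modules $S,S'$ with $\Omega^{-1}S,\,\Omega^{-2}S'\in\Theta$. Lemma \ref{VC2} gives $\{p-1\}=\{1\}$, a contradiction. \end{proof}

\section{Reversing Morphisms}\label{S:RM}
Throughout this section, $\cB\subseteq k\cG$ is a non-simple block \emph{without periodic simple modules}. In particular, $\cB$ is of infinite representation type.

Let $f:M\lra N$ be an irreducible morphism between non-projective indecomposable $\cB$-modules. Every $\Omega^nf$ is again irreducible \cite[Chap.~X]{ARS}, and hence either injective or surjective. We embed $f$ into a triangle
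\[ \Omega N\stackrel{\eta}{\lra}K\stackrel{\delta}{\lra}M\stackrel{f}{\lra}N\]
of the stable category and call $K$ the \emph{fiber} of $f$. Factorizations are taken in the stable category. A stable morphism is called injective or surjective if all of its representatives are. Part (1) of the next result is due to Auslander and Reiten, cf.\ \cite[(V.5)]{ARS}, and its use for our problem goes back to \cite[(1.5)]{Er1}.

\begin{Lemma}\label{RM1} Let $g\in\sHom_\cG(K,Y)$ and $n\in\ZZ$. Then the following statements hold:

{\rm (1)} \ $\delta$ factors through $g$, or $g$ factors through $\delta$.

{\rm (2)} \ If $\delta$ factors through $g$ and $\Omega^nf$ is surjective, then $\Omega^ng$ is injective.

{\rm (3)} \ If $g$ factors through $\delta$ and $\Omega^{n+2}f$ is injective, then $\Omega^nq$ is surjective for every $q\in\sHom_\cG(Y,\bS K)$ with $\langle q,g\rangle\ne 0$. \end{Lemma}

\begin{proof} (1) Complete $g\eta$ to a triangle $\Omega N\to Y\stackrel{\iota}{\to}E\stackrel{f''}{\to}N$. There is $f':M\lra E$ with $f''f'=f$ and $f'\delta=\iota g$. If $f''$ is split surjective, then $g\eta=0$, so that $g$ factors through $\delta$. Otherwise $f'$ has a retraction $\rho$, and $\delta=\rho\iota g$.

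(2) We may assume that $n=0$, so that $\delta$ is the inclusion of $\ker f$. We have $\delta=g'g+\pi$ in $\modd\cG$, where $\pi$ factors through an injective module. Hence $\pi=\rho\delta$ for an endomorphism $\rho$ of $M$ that factors through an injective module. As $\rho$ is nilpotent, $g'g=(1-\rho)\delta$ is injective.

(3) Write $g=g'\delta$. Then $\langle\bS(\delta)q,g'\rangle=\langle q,g\rangle\ne 0$, so $q$ does not factor through $\bS(\eta)$. By the dual of (1), $\bS(\eta)$ factors through $q$. Since $\Omega^n\bS(\eta)$ is the projection onto the cokernel of $\nu\Omega^{n+2}f$, the dual of (2) gives the assertion. \end{proof}

\begin{Definition} The morphism $f$ is \emph{reversing} if $\Omega^nf$ is surjective for all $n\gg0$ and injective for all $n\ll0$. \end{Definition}

\begin{Lemma}\label{RM2} Every component of $\Gamma_s(\cB)$ of type $\ZZ[A_\infty^\infty]$ or $\ZZ[D_\infty]$ contains a reversing morphism. \end{Lemma}

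\begin{proof} We first recall an argument of \cite{GZ}. Suppose that an irreducible morphism $f$ is surjective and that $K$ is not simple. No map from $K$ to a simple module $S$ is injective, so each of them factors through $\delta$ by Lemma \ref{RM1}. Stable and ordinary maps to $S$ coincide for modules without projective summands. Thus $\Top(M)\cong\Top(K)\oplus\Top(N)$, whence $\dim_k\Omega M=\dim_k\Omega K+\dim_k\Omega N$, and $\Omega f$ is surjective. By our hypothesis on $\cB$, only finitely many $\Omega^nK$ are simple. Hence the type (injective or surjective) of $\Omega^nf$ is constant for $n\gg0$, and also for $n\ll0$.

In the case $\ZZ[A_\infty^\infty]$, we label the vertices by $M_{i,j}$ $(i,j\in\ZZ)$, with arrows from $M_{i,j}$ to $M_{i+1,j}$ and $M_{i,j+1}$ and with $\tau M_{i,j}=M_{i-1,j-1}$. In the case $\ZZ[D_\infty]$, we label the vertices of the infinite arm in this way by the pairs $i>j$, the branch vertices being the $M_{j+1,j}$. We let $M_{j,j}$ be the direct sum of the two end vertices preceding $M_{j+1,j}$ and put $M_{j,i}:=M_{i,j}$. In both cases
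\[ \dim_kM_{i,j}+\dim_kM_{i+1,j+1}=\dim_kM_{i+1,j}+\dim_kM_{i,j+1}\]
holds for all but finitely many $(i,j)$. Consequently, $d(i,j):=\dim_kM_{i+1,j}-\dim_kM_{i,j}$ does not depend on $j$ when $|i|$ is large.

Let $f:M_{1,0}\lra M_{2,0}$ be irreducible. For large $|i|$, the type of $\tau^{1-i}f$ is given by the sign of $d(i,i-1)=d(i,0)$. As dimensions are positive, $d(i,0)$ is neither negative for all $i\gg0$ nor positive for all $i\ll0$. By the first paragraph, $f$ is reversing. \end{proof}

For the rest of this section, $f$ is reversing. We denote by $\cO$ the set of isoclasses of the modules $\Omega^a\nu^bK$ $(a,b\in\ZZ)$. Each of them is the fiber of a reversing morphism.

\begin{Proposition}\label{RM3} The following statements hold:

{\rm (1)} \ $K$ is indecomposable and periodic. In particular, $\cO$ is finite.

{\rm (2)} \ Let $K',K''\in\cO$. The non-invertible elements of $\sHom_\cG(K',K'')$ form a space of dimension $\le 1$, which is zero unless $K''\cong\bS K'$. \end{Proposition}

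\begin{proof} (1) We may assume that $f$ is surjective. If $K=K_1\oplus K_2$ is a proper decomposition, then both projections factor through $\delta$ by Lemma \ref{RM1}. So $\delta$ is split injective, which is absurd.

Choose $0\ne\varphi\in V_r(\cG)_K$. Since $h(K,Y_\varphi)=h(Y_\varphi,\bS K)\ne 0$, there is a non-zero $g:K\lra Y_\varphi$. By Lemma \ref{RM1}, either $\Omega^nK$ embeds into $\Omega^nY_\varphi$ for all $n\gg0$, or $\Omega^n\bS K$ is a quotient of $\Omega^nY_\varphi$ for all $n\ll0$. The dimensions of the $\Omega^nY_\varphi$ are bounded, so $K$ or $K^\ast$ has complexity $1$. Now apply (V1) and (V4).

(2) We may assume that $K'=K$. Let $e>0$ satisfy $\Omega^eK\cong K$. For $X\in\cO$, the sum of $\dim_k\Omega^nX$ over $e$ consecutive integers $n$ does not depend on $X$. Hence a morphism between elements of $\cO$ is invertible once $e$ consecutive shifts of it are all injective, or all surjective.

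Let $g:K\lra K''$ be non-zero and not invertible. By the above and Lemma \ref{RM1}(1),(2), $g$ factors through $\delta$. Lemma \ref{RM1}(3) now shows that each $q:K''\lra\bS K$ with $\langle q,g\rangle\ne 0$ is invertible. Thus $K''\cong\bS K$, and $g$ is orthogonal to the hyperplane of non-invertible elements of $\sHom_\cG(K'',\bS K)$. \end{proof}

Let $\cT$ be the union of the components of $\Gamma_s(\cB)$ that meet $\cO$. It consists of finitely many tubes, which are permuted transitively by $\Omega$ and $\nu$. No projective module is attached to $\cT$, because $\cB$ has no periodic simple module.

\begin{Proposition}\label{RM4} The following statements hold:

{\rm (1)} \ $\cO$ is the set of quasi-simple modules of $\cT$.

{\rm (2)} \ Every non-projective indecomposable module in $\thick(K)$ belongs to $\cT$.

{\rm (3)} \ There is $c>0$ with the following property: if $Y$ has no summand in $\cT$ and $h(Y,K')\ne 0$ for all $K'\in\cO$, then $h(Y,E)\ge c\dim_kE$ for all $E\in\cT$. \end{Proposition}

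\begin{proof} (1) The function $w(E):=\sum_{K'\in\cO}h(K',E)$ is invariant under $\Omega$ and $\nu$. Its value $w_n$ at $E\in\cT$ therefore depends only on the quasi-length $n$ of $E$. The set $\cO$ consists of all modules in $\cT$ of some fixed quasi-length $m$. Setting $w_0:=0$, we obtain from (\ref{mesh})
\[ w_{n+1}-2w_n+w_{n-1}=\begin{cases}-2& n=m\\ 0&n\ne m.\end{cases}\]
Thus $w_m=mw_1$, and $w_{n+1}-w_n=w_1-2$ for $n\ge m$. As all $w_n$ are non-negative, we have $w_1\ge 2$, while Proposition \ref{RM3}(2) gives $w_m\le 2$. Hence $m=1$, and $w_n=2$ for all $n\ge 1$.

(2) Suppose that a module $Y$ has no summand in $\cT$. By (\ref{mesh}), $h(Y,-)$ satisfies the mesh relations on $\cT$. For $E\in\cT$ of quasi-length $n$ with quasi-socle $E_1\in\cO$, this means
\[ (\ast)\ \ \ \ \ \ h(Y,E)=\sum_{i=0}^{n-1}h(Y,\tau^{-i}E_1).\]
Now let $Y\in\thick(K)$ be non-projective and indecomposable. Since $w$ is bounded and $\cO$ is $\Omega$-stable, $h(Y,-)$ is bounded on $\cT$. Moreover, $h(Y,K')\ne 0$ for some $K'\in\cO$, as otherwise $h(Y,Y)=0$. If $Y\notin\cT$, then $(\ast)$ shows that $h(Y,-)$ is unbounded on the tube of $K'$, a contradiction.

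(3) Formula $(\ast)$ gives $h(Y,E)\ge n$, while $\dim_kE\le n\max_{K'\in\cO}\dim_kK'$. \end{proof}

\section{Jordan Types and Families of Fibers}\label{S:JF}
We keep the hypothesis on $\cB$, the reversing morphism $f$ and the notation of Section \ref{S:RM}. By Proposition \ref{RM3}, the variety $V_r(\cG)_K=[\varphi]$ is a line.

\begin{Proposition}\label{JF1} Let $A=\Omega^aS$ and $A'=\Omega^{a'}S'$ be Heller shifts of simple modules. If $h(K,A)\ne 0\ne h(K,A')$, then $J_\varphi(A)\cap J_\varphi(A')\ne\emptyset$. \end{Proposition}

\begin{proof} Fix an even number $e>0$ and an isomorphism $K\cong\Omega^eK$. Its shifts and their composites identify $K$ with $\Omega^{me}K$ for all $m\in\ZZ$. For $g:K\lra Y$ we thereby obtain $g^{[m]}:=\Omega^{me}g:K\lra\Omega^{me}Y$. We write $g\preceq g'$ if $g'$ factors through $g$. This relation is transitive and is preserved by $g\mapsto g^{[m]}$.

Let $g:K\lra A$ be non-zero. We claim that
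\[ g^{[m]}\preceq\delta\preceq g^{[-m]}\ \ \ \ \text{for all}\ m\gg0.\]
If $g^{[-m]}\preceq\delta$, then Lemma \ref{RM1}(2) with $n=me-a$ embeds $\Omega^nK$ into $S$. If $\delta\preceq g^{[m]}$, then Lemma \ref{RM1}(3) with $n=-me-a$ provides a surjection from $S$ onto $\Omega^n\bS K$. In either case $S$ would be periodic. The claim thus follows from Lemma \ref{RM1}(1).

The same holds for a non-zero $g':K\lra A'$. Hence there is $m>0$ with $g\preceq g'^{[-m]}$ and $g'\preceq g^{[-m]}$. By composition we obtain a morphism
\[ \theta:A\lra\Omega^{-me}A'\lra\Omega^{-2me}A\]
such that $\theta g=g^{[-2m]}$. Its Yoneda powers satisfy $\theta^ng=g^{[-2mn]}\ne 0$.

Suppose that $J_\varphi(A)\cap J_\varphi(A')=\emptyset$. Then $\alpha_\varphi^\ast(\theta)$ lies in the radical of the stable category of $\fA_p$. This radical is nilpotent, so $\alpha_\varphi^\ast(\theta^n)=0$ for some $n$. The modules $X$ for which some power of $\theta$ annihilates $\bigoplus_{i\in\ZZ}\sHom_\cG(\Omega^iX,A)$ form a thick subcategory. By adjunction it contains $Y_\varphi$, and by Lemma \ref{VC1}(2) it contains $K$. This contradicts $\theta^ng\ne 0$. \end{proof}

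\begin{Corollary}\label{JF2} If $p\ge 3$, then $\im\varphi$ acts non-trivially on some simple $\cB$-module. \end{Corollary}

\begin{proof} Let $S$ and $S'$ be simple quotients of $K$ and $\Omega K$, respectively. Then $h(K,S)\ne 0\ne h(K,\Omega^{-1}S')$. If $\im\varphi$ acts trivially on both, then $J_\varphi(S)=\{1\}$ and $J_\varphi(\Omega^{-1}S')=\{p-1\}$ are disjoint. \end{proof}

We now assume that $\cG=G_r$ for a smooth connected group $G$, and write $V_r(G)$ for $V_r(G_r)$. The twist $M^{(g)}$ of a $G_r$-module $M$ by $g\in G$ has variety $g.V_r(G)_M$. Stabilizers are given their reduced structure.

\begin{Proposition}\label{JF3} The stabilizer of $[\varphi]$ in $G$ has codimension $\le 1$. \end{Proposition}

\begin{proof} Let $d:=\dim_kK$, and let $\rho$ be the point defined by $K$ in the scheme of $d$-dimensional representations of $kG_r$. Let $Z_0\subseteq Z$ be the orbits of $\rho$ under $\GL(d)$ and $G\times\GL(d)$, respectively. The group $H:=\{g\in G\ ;\ K^{(g)}\cong K\}$ is the image of the stabilizer of $\rho$ in $G\times\GL(d)$. Thus $H$ is closed, and
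\[ \dim G-\dim H=\dim Z-\dim Z_0.\]
Both orbits are smooth. By Voigt's Lemma \cite{Vo}, the space $T_\rho Z/T_\rho Z_0$ embeds into $\Ext^1_{G_r}(K,K)=\sHom_{G_r}(K,\Omega^{-1}K)$.

Each $\rho_1\in T_\rho Z$ extends to a representation $\rho+t\rho_1+t^2\rho_2$ over $k[t]/(t^3)$. The cup square of the cocycle $\rho_1$ is then the coboundary of $-\rho_2$. Hence the class of $\rho_1$ has square zero and is not invertible. Proposition \ref{RM3}(2) yields $\dim G-\dim H\le 1$, and $H$ stabilizes $[\varphi]$. \end{proof}

\begin{Proposition}\label{JF4} Let $Y$ be a $G_r$-module such that $h(Y,K)\ne 0$ and $g.\varphi\notin V_r(G)_Y$ for some $g\in G$. Then $Y$ has a direct summand belonging to $\cT$. \end{Proposition}

\begin{proof} Suppose not. Replacing $Y$ by a finite direct sum of modules $\Omega^a\nu^bY$, we may assume that $h(Y,K')\ne 0$ for all $K'\in\cO$. This does not change the variety of $Y$.

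We normalize an irreducible curve in $G$ that passes through $1$ and $g$. This gives a smooth irreducible affine curve $C$, a morphism $\gamma:C\lra G$ and a point $x_0\in C$ with $\gamma(x_0)=1$, such that $\gamma(x).\varphi\notin V_r(G)_Y$ for general $x\in C$. By (V3) we have $h(Y,K^{(\gamma(x))})=0$ for general $x$. The twists $K^{(\gamma(x))}$ are the fibers of a $(kG_r\otimes_kk[C])$-module $\cK$, which is free of finite rank over $k[C]$. Let $\fm\subseteq k[C]$ be the maximal ideal of $x_0$, and put
\[ K_n:=\cK/\fm^n\cK \ \ \ \ (n\ge 1).\]
The $G_r$-module $K_n$ is filtered by $n$ copies of $K$, so it belongs to $\thick(K)$. The socle of $kG_r$ annihilates every twist of $K$, and hence $\cK$. Thus $K_n$ has no projective summands. By Proposition \ref{RM4}(2),(3), it is a direct sum of modules in $\cT$, and
\[ h(Y,K_n)\ge cn\dim_kK.\]

On the other hand, let $P_\bullet$ be a minimal projective resolution of $\Omega^{-1}Y$. Then $D^\bullet:=\Hom_{G_r}(P_\bullet,\cK)$ is a complex of finitely generated projective $k[C]$-modules. The first cohomology of its general fiber vanishes, so $\HH^1(D^\bullet)$ is a torsion module. We have $\sHom_{G_r}(Y,K_n)\cong\HH^1(D^\bullet/\fm^nD^\bullet)$. By the universal coefficient theorem, $h(Y,K_n)$ is at most the sum of the dimensions of $\HH^1(D^\bullet)$ and the torsion submodule of $\HH^2(D^\bullet)$. This bound does not depend on $n$, a contradiction. \end{proof}

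\section{Blocks of Reductive Groups}\label{S:RG}
In this section $G$ is connected and reductive, and $p$ is arbitrary. Let $\fg:=\Lie(G)$. Given a maximal torus $T$ and a root $\alpha$, we denote the root subgroup and the root space by $U_\alpha$ and $\fg_\alpha$. The algebra $kG_r$ is symmetric, and $\tau=\Omega^2$ holds in $\modd G_r$ as well as in $\modd G_rT$, see \cite[(2.1)]{FR} and \cite[(7.2.3)]{Fa2}.

\begin{Lemma}\label{RG1} Let $0\ne\varphi\in V_r(G)$, and let $P$ be the stabilizer of $[\varphi]$. Then the following statements hold:

{\rm (1)} \ If $P$ contains a maximal torus $T$, then $\im\varphi\subseteq U_\beta$ for some root $\beta$.

{\rm (2)} \ $P\ne G$.

{\rm (3)} \ Suppose that $P$ has codimension $1$. Then $P$ is parabolic. For a Borel subgroup $B$ with $T\subseteq B\subseteq P$, we have $\im\varphi\subseteq U_\alpha$ for a simple root $\alpha$ that spans a component of type $A_1$. Moreover, $g.\varphi\in V_r(B)$ if and only if $g\in P$. \end{Lemma}

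\begin{proof} (1) The map $\varphi$ is a power of the Frobenius homomorphism followed by a closed embedding $\psi:\GG_{a(s)}\lra G$. The line $\Lie(\im\psi)\subseteq\fg$ is $T$-stable and has trivial $p$-map. As the $p$-map of $\Lie(T)$ is injective, this line is a root space $\fg_\beta$. Consequently $t\psi(x)t^{-1}=\psi(\beta(t)x)$ for all $t\in T$.

The infinitesimal group $\im\psi$ lies in the big cell of $G$. The $T$-coordinate of $\psi(x)$ is invariant under $x\mapsto\beta(t)x$, hence constant. Its $U_\gamma$-coordinate $f_\gamma$ satisfies $f_\gamma(0)=0$ and $f_\gamma(\beta(t)x)=\gamma(t)f_\gamma(x)$. Thus $f_\gamma=0$ unless $\gamma$ is a positive multiple of $\beta$, that is, unless $\gamma=\beta$.

(2) The group $P$ stabilizes $\Lie(\im\varphi)$, while no root space $\fg_\beta$ is stable under the reflection $s_\beta$.

(3) The orbit of $[\varphi]$ in the projective variety of lines of $V_r(G)$ is a curve. Its boundary consists of fixed points, so it is empty by (2). Hence $P$ is parabolic. As $P$ has codimension $1$, it contains all root subgroups but one, say $U_{-\alpha}$. Here $\alpha$ is simple and orthogonal to the other simple roots. The root $\beta$ of (1) is fixed by all $s_\gamma$ with $\gamma\ne\pm\alpha$, so $\beta=\pm\alpha$. If $\beta=-\alpha$, then $\fg_\beta$ is stable under $P$ and $U_{-\alpha}$, hence under $G$, which is impossible. So $\beta=\alpha$.

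If $g\in P$, then $g.\varphi\in[\varphi]\subseteq V_r(B)$. If $g\notin P$, then $g\in us_\alpha P$ for some $u\in U_\alpha$. In that case $\Lie(\im g.\varphi)=\Ad(u)\fg_{-\alpha}$ is not contained in $\Lie(B)$. \end{proof}

Simple $G_r$-modules are stable under twisting by $G$. By (V4) and Lemma \ref{RG1}(2), none of them is periodic.

Let $Z_r(\lambda):=kG_r\otimes_{kB_r}k_\lambda$ be the baby Verma module of weight $\lambda\in X(T)$, and let $\widehat{Z}_r(\lambda)$ be the corresponding $G_rT$-module. The module $Z_r(\lambda)$ has a simple top, it is simple whenever it is projective \cite[(II.11.8)]{Ja}, and its variety is a $B$-stable subset of $V_r(B)$. We denote the restriction functor by $\fF:\modd G_rT\lra\modd G_r$. It preserves simple, projective and indecomposable modules, radicals and almost split sequences. Two indecomposable modules with isomorphic restrictions differ by a shift in $p^rX(T)$. See \cite{GG1,GG2} and \cite[\S3]{FR}.

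\begin{Proposition}\label{RG2} Let $\cB\subseteq kG_r$ be a block containing a baby Verma module $Z_r(\lambda)$, whose variety is a line $[\varphi]$ with a stabilizer of codimension $1$. Then the following statements hold:

{\rm (1)} \ The root system of $G$ has a component of type $A_1$.

{\rm (2)} \ $\cB$ is tame, and each non-periodic component of $\Gamma_s(\cB)$ is isomorphic to $\ZZ[\tilde{A}_{12}]$.

{\rm (3)} \ Each component of $\Gamma_s(G_rT)$ that $\fF$ maps onto a non-periodic component of $\Gamma_s(\cB)$ is isomorphic to $\ZZ[A_\infty^\infty]$ and contains a simple module. \end{Proposition}

\begin{proof} Since $B$ stabilizes $[\varphi]$, Lemma \ref{RG1}(3) provides a simple root $\alpha$ with $\im\varphi\subseteq U_\alpha$, and (1) follows. Let $G'$ be the subgroup generated by the radical of $G$ and the $U_\gamma$ with $\gamma\ne\pm\alpha$. We have a central isogeny $\tilde{G}:=\SL(2)\times G'\lra G$. By \cite[(II.9.7)]{Ja}, $\modd G_rT$ is a sum of blocks of $\modd\tilde{G}_r\tilde{T}$, where $\tilde{T}$ is the maximal torus above $T$. In the latter category, $\widehat{Z}_r(\lambda)$ is an outer tensor product $\widehat{Z}_r(a)\otimes_k\widehat{Z}'$ of baby Verma modules, with $a\in\ZZ$. As $\varphi\notin V_r(G')$, the module $\widehat{Z}'$ is projective, hence simple. The block of $\widehat{Z}_r(\lambda)$ is therefore equivalent to that of $\widehat{Z}_r(a)$.

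We next determine $a$. Let $b\in\{0,\ldots,p^r-1\}$ be its residue modulo $p^r$. The module $Z_r(b)$ has a basis $v_0,\ldots,v_{p^r-1}$, on which the divided powers spanning $k(U_\alpha)_r$ act via
\[ x^{(j)}v_i=\binom{b-i+j}{j}v_{i-j}\ \ \ \ (v_i:=0\ \text{for}\ i<0).\]
The coefficient vanishes whenever $i-j\le b<i$. Thus $v_0,\ldots,v_b$ span a direct summand of $Z_r(b)|_{(U_\alpha)_r}$, which has complexity $\le 1$. A module of complexity $\le 1$ over $k[u_0,\ldots,u_{r-1}]$ is free over the subalgebra generated by $r-1$ general linear forms, see \cite[(5.8)]{Be2}. Hence $p^{r-1}$ divides $b+1$. As $Z_r(b)$ is not projective, we have $b\ne p^r-1$. Consequently,
\[ a=p^{r-1}-1+p^{r-1}m\ \ \ \text{with}\ \ m\not\equiv-1\pmod p.\]

By \cite[(II.10.4),(II.10.5)]{Ja}, the functor $X\mapsto\St_{r-1}\otimes_kX^{[r-1]}$ identifies the block of $\widehat{Z}_1(m)$ with that of $\widehat{Z}_r(a)$. The structure of the former is classical. Its simple objects are $L_i$ $(i\in\ZZ)$, with $L_{i+2}\cong L_i\otimes_kk_{p\alpha}$, and the projective cover of $L_i$ has Loewy layers $L_i$, $L_{i-1}\oplus L_{i+1}$, $L_i$. (For $p=2$ it is the category of graded modules over $k[x,y]/(x^2,y^2)$, with $x$ and $y$ of degrees $\pm\alpha$.) The block of $\widehat{Z}_r(\lambda)$ thus has simple objects $S_i$, with $S_{i+2}\cong S_i\otimes_kk_{p^r\alpha}$, and almost split sequences
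\[ (0)\lra\Omega^{n+1}S_i\lra\Omega^nS_{i-1}\oplus\Omega^nS_{i+1}\oplus(\text{proj.})\lra\Omega^{n-1}S_i\lra(0).\]
Since $\Omega^nS_i$ has length $2|n|+1$, these modules are pairwise non-isomorphic. They form two components of type $\ZZ[A_\infty^\infty]$, each containing simple modules.

We have $\fF(S_{i-1})\cong\fF(S_{i+1})$, so $\fF$ maps both components onto components of type $\ZZ[\tilde{A}_{12}]$. The projective covers of $\fF(S_0)$ and $\fF(S_1)$ have no other composition factors, so these are all the simple $\cB$-modules. A connected self-injective algebra with a component of type $\ZZ[\tilde{A}_{12}]$ is tame, and its stable quiver consists of tubes and of components of type $\ZZ[\tilde{A}_{12}]$ containing a simple module, see \cite[\S4]{Ku1}. This proves (2). Each component as in (3) is a shift of one of the two components found above. \end{proof}

\begin{Proposition}\label{RG3} If $\Gamma_s(\cB)$ has a Euclidean component, then $\cB$ satisfies the hypothesis of Proposition \ref{RG2}. \end{Proposition}

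\begin{proof} Let $\Theta$ be Euclidean. The set $\Upsilon:=\Theta\cup\Omega\Theta$ is $\Omega$-stable, and it contains a simple module by Lemma \ref{VC3}(2). Let $S\in\Upsilon$ and $S'\notin\Upsilon$ be simple $\cB$-modules. By (\ref{mesh}) and Lemma \ref{VC3}(1), the sequence $h(S',\Omega^nS)$ $(n\in\ZZ)$ is periodic. The support of the finitely generated $\HH^{\rm ev}(G_r,k)$-module $\Ext^\ast_{G_r}(S',S)$ is therefore a finite union of lines. It is $G$-stable, so Lemma \ref{RG1}(2) shows that it is $\{0\}$. Hence $\Ext^n_{G_r}(S',S)=(0)$ for $n\gg0$, and periodicity gives $h(S',\Omega^nS)=0$ for all $n$. In particular,
\[ \Ext^1_{G_r}(S',S)=(0)\ \ \ \text{and}\ \ \ \dim_k\Ext^1_{G_r}(S,S')=h(S',\Omega^2S)=0.\]
As $\cB$ is connected, all simple $\cB$-modules belong to $\Upsilon$, and so have complexity $2$.

The union $V$ of their varieties is a $G$-stable cone of dimension $2$, which contains the variety of every $\cB$-module. By Lemma \ref{RG1}, the lines of $V$ have stabilizers of codimension $1$. They form finitely many $G$-orbits, and each orbit has exactly one line in $V_r(B)$. A baby Verma module belonging to $\cB$ thus has complexity $\le 1$. It is not projective, since $\cB$ is not simple. By (V4) its variety is a line of $V$. \end{proof}

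\section{The Quivers $\Gamma_s(G_r)$ and $\Gamma_s(G_rT)$}\label{S:AR}
Let $G$ be a smooth connected algebraic group with unipotent radical $R$, and let $\pi:G\lra\bar{G}:=G/R$ be the projection. The normal unipotent subgroup $R_r\subseteq G_r$ acts trivially on every simple $G_r$-module. If $R$ is non-trivial, then it contains a copy of $\GG_a$, so that $\dim V_r(R)\ge r$.

\begin{Theorem}\label{AR1} Suppose that $G$ is reductive or that $p\ge 3$. Let $\cB\subseteq kG_r$ be a block of infinite representation type, $\Theta\subseteq\Gamma_s(\cB)$ be a component. Then one of the following statements holds:

{\rm (1)} \ $\Theta\cong\ZZ[A_\infty]$, or $\Theta\cong\ZZ[A_\infty]/\langle\tau^n\rangle$ for some $n\ge 1$.

{\rm (2)} \ $\Theta\cong\ZZ[\tilde{A}_{12}]$, the group $G$ is reductive, and $\cB$ satisfies the conclusions of Proposition \ref{RG2}. In particular, $\cB$ is tame. \end{Theorem}

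\begin{proof} We proceed in several steps.

\smallskip
(a) \ \emph{$\cB$ has no periodic simple module.}

\noindent
For reductive $G$ this was noted after Lemma \ref{RG1}. Otherwise $p\ge 3$, and a periodic simple module $S$ gives $r\le\dim V_r(R)\le\cx_{G_r}(S)=1$. In height $1$, a block with a simple module of complexity $1$ is a Nakayama algebra, see \cite[(6.2.2)]{Fa2}. This contradicts our assumption on $\cB$.

\smallskip
(b) \ \emph{If $\Theta$ is Euclidean, then {\rm (2)} holds.}

\noindent
If $G$ is not reductive, then Proposition \ref{VC4} applies to any $0\ne\varphi\in V_r(R)$ and excludes $\Theta$. So $G$ is reductive, and we apply Propositions \ref{RG3} and \ref{RG2}.

\smallskip
By the list of shapes in Section \ref{S:VC}, it remains to rule out $\Theta\cong\ZZ[A_\infty^\infty],\,\ZZ[D_\infty]$. Assume that one of these holds. In view of (a) and Lemma \ref{RM2}, there is a reversing morphism. Let $K$ be its fiber, $[\varphi]$ the variety of $K$, and $\cT$ the associated union of tubes.

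\smallskip
(c) \ \emph{We have $\varphi\notin V_r(R)$. There are a Borel subgroup $B\subseteq G$ and $g\in G$ such that $\varphi\in V_r(B)$ and $g.\varphi\notin V_r(B)$.}

\noindent
The first assertion is trivial for reductive $G$, and it follows from Corollary \ref{JF2} for $p\ge 3$. Thus $\bar{\varphi}:=\pi\circ\varphi\ne 0$. By Proposition \ref{JF3} and Lemma \ref{RG1}(2), the stabilizer $\bar{P}\subseteq\bar{G}$ of $[\bar{\varphi}]$ has codimension $1$. By Lemma \ref{RG1}(3), it contains a Borel subgroup $\bar{B}$, and we may take $B:=\pi^{-1}(\bar{B})$ and any $g\notin\pi^{-1}(\bar{P})$.

\smallskip
(d) \ \emph{$G$ is reductive, and $\cT$ contains a baby Verma module.}

\noindent
The restriction $K|_{B_r}$ is not projective, and the simple $B_r$-modules are one-dimensional. Hence $\sHom_{B_r}(k_\lambda,K)\ne(0)$ for some character $\lambda$. The module $Y:=kG_r\otimes_{kB_r}k_\lambda$ satisfies $h(Y,K)\ne 0$ and $V_r(G)_Y\subseteq V_r(B)$. By (c) and Proposition \ref{JF4}, it has a direct summand $Y'\in\cT$. The normal subgroup $R_r\subseteq B_r$ acts trivially on $Y$, so that
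\[ V_r(R)\subseteq V_r(G)_{Y'}=[\varphi].\]
As $\varphi\notin V_r(R)$, we obtain $V_r(R)=\{0\}$, and $R$ is trivial. Now $Y$ is a baby Verma module. Being indecomposable, it coincides with $Y'$.

\smallskip
By (c) and (d), the block $\cB$ satisfies the hypothesis of Proposition \ref{RG2}. Hence $\Theta\cong\ZZ[\tilde{A}_{12}]$, a contradiction. \end{proof}

\begin{Theorem}\label{AR2} Let $T\subseteq G$ be a maximal torus, $\Theta\subseteq\Gamma_s(G_rT)$ be a component, and $\cB\subseteq kG_r$ be the block containing $\fF(\Theta)$. Then the following statements hold:

{\rm (1)} \ If $G$ is reductive, then either $\Theta\cong\ZZ[A_\infty]$, or $\Theta\cong\ZZ[A_\infty^\infty]$. In the second case $\Theta$ contains a simple module, $\cB$ is tame, and the root system of $G$ has a component of type $A_1$.

{\rm (2)} \ If $G$ is not reductive, $p\ge 3$, and $\cB$ is of infinite representation type, then $\Theta$ has tree class $A_\infty$. \end{Theorem}

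\begin{proof} For every smooth $G$, the category $\modd G_rT$ is a sum of blocks of the category of $X(T)$-graded $kG_r$-modules, see \cite[\S7.2]{Fa2}. So $\fF$ preserves indecomposable modules and almost split sequences, and $\fF(\Theta)$ is a component of $\Gamma_s(\cB)$. If $\fF(\Theta)$ has tree class $A_\infty$, then it has no multiple arrows. In that case $\Theta\lra\fF(\Theta)$ is a covering of stable translation quivers, and $\Theta$ has tree class $A_\infty$ as well. Thus (2) follows from Theorem \ref{AR1}.

Let $G$ be reductive. As no simple module is periodic, $\cB$ is of infinite representation type. In view of Theorem \ref{AR1} and Proposition \ref{RG2}(3), it remains to show that $\Theta$ is not a tube. For $p\ge 3$ this is \cite[(8.1.2)]{Fa2}; the following argument works for all $p$.

Suppose that $\Omega^nM\cong M$ for some $M\in\Theta$ and $n>0$. The variety of $M$ is a $T$-stable line. By Lemma \ref{RG1}(1), $M|_{(U_\beta)_r}$ is not projective for some root $\beta$. Its projective-free part $X$ satisfies $\Omega^nX\cong X$ as a $(U_\beta)_rT$-module. The coroot $\beta^\vee$ defines a grading of $k(U_\beta)_r$, whose radical lies in positive degrees. Hence $\Omega$ strictly increases the lowest degree of a non-zero module without projective summands, a contradiction. \end{proof}

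The first three sections also apply to some groups that are not Frobenius kernels. For unipotent groups of height $1$, the next result is due to Erdmann \cite{Er2}.

\begin{Corollary}\label{AR3} Let $\cG$ be a trigonalizable infinitesimal group of characteristic $p\ge 3$. Then every infinite component of $\Gamma_s(\cG)$ has tree class $A_\infty$. \end{Corollary}

\begin{proof} The simple $\cG$-modules are one-dimensional. If one of them is periodic, then all modules have complexity $\le 1$, and the infinite components are tubes. Suppose that none is periodic. Every one-parameter subgroup acts trivially on all simple modules. Hence Proposition \ref{VC4} excludes Euclidean components, while Lemma \ref{RM2} and Corollary \ref{JF2} exclude $\ZZ[A_\infty^\infty]$ and $\ZZ[D_\infty]$. \end{proof}

\begin{Example} The hypothesis of Theorem \ref{AR1} cannot be omitted. Let $p=2$, and let $G$ be the group of unipotent upper triangular $(3\times3)$-matrices. Then
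\[ kG_1\cong k\langle x,y\rangle/(x^2,\,y^2,\,xyxy-yxyx)\]
is the group algebra of the dihedral group of order $8$. This tame algebra has components of type $\ZZ[A_\infty^\infty]$, see \cite[(4.17)]{Be1}. \end{Example}

\begin{Remark} We do not know whether wild blocks of non-reductive smooth groups of characteristic $2$, or of arbitrary finite group schemes, have only components of tree class $A_\infty$. In the former case, steps (c) and (d) above show that the fiber of a reversing morphism in a block without periodic simple modules is supported in the unipotent radical. \end{Remark}

\end{document}
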